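\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Loj}{\L{}ojasiewicz}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
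\DeclareMathOperator{\Div}{div}

\begin{document}
\title{\L{}ojasiewicz inequalities near simple bubble trees\\ via a Pohozaev identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the \Loj{} inequalities of Malchiodi, Rupflin and Sharp for the $H$-functional near a single bubble on a closed surface of positive genus.

The bubble scale is controlled by one Pohozaev identity. Its leading term is a residue, which could vanish only if the surface carried a meromorphic function of degree one. The distance to the set of adapted bubbles is controlled by means of Rellich's theorem on the sphere.
\end{abstract}

\section{Introduction}

The \Loj{} inequality of Simon \cite{Simon} applies to maps that are close to a critical point of an analytic energy. It does not cover almost critical points which concentrate, because their limit lives on a different domain. Inequalities that survive bubbling were found by Topping \cite{Top} for almost harmonic maps between spheres, and by Malchiodi, Rupflin and Sharp \cite{MRS} for the $H$-functional on surfaces of positive genus. The purpose of this paper is to give a simpler proof of the latter result.

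Throughout, $(\Si,g)$ is a closed, connected, oriented surface of positive genus with constant curvature $K_g\in\{-1,0\}$. We write $\dot H^1$ for the space of maps in $H^1(\Si,\R^3)$ with mean zero, and set $\ip vw=\int_\Si\na v\cdot\na w\,\ed V_g$ and $\norm v=\ip vv^{1/2}$. The $H$-functional is
\begin{equation*}
E(u)=\frac12\norm u^2-\frac23\int_\Si u\cdot(u_{x_1}\wedge u_{x_2})\,\ed x ,
\end{equation*}
and in oriented isothermal coordinates its critical points satisfy
\begin{equation}\label{eq:H}
-\Delta u=2u_{x_1}\wedge u_{x_2}.
\end{equation}
The norms $\norm{\ed E(u)}_{H^{-1}}$ and $\norm{\ed E(u)}_{L^2}$ are dual to the norms $\norm\cdot$ and $\norm\cdot_{L^2}$ on $\dot H^1$. The second one may be infinite.

The standard bubble
\[
\om(x)=\Big(\frac{2x}{1+|x|^2},\frac{1-|x|^2}{1+|x|^2}\Big)
\]
solves \eqref{eq:H} on $\R^2$ and has energy $\frac{4\pi}3$. In \cite{MRS} the rescaled bubbles $\om_\la(x)=\om(\la x)$ are glued to $\Si$ using the gradient of the Green's function. This gives a set $\ZZ\subset\dot H^1$ of \emph{adapted bubbles}, whose definition we recall in Section \ref{sec:def}. We denote the scale of $z\in\ZZ$ by $\la(z)$, and the set of adapted bubbles with $\la(z)\ge\mu$ by $\ZZ_\mu$. Distances are measured in $\dot H^1$.

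The main theorem of \cite{MRS} is the following.

\begin{theorem}\label{thm:main}
There are $\eps>0$, $\la_*>1$ and $C<\infty$ with the following property. Let $u\in\dot H^1$ satisfy $\dist(u,\ZZ_{\la_*})<\eps$, and put $\TT=\norm{\ed E(u)}_{L^2}$. Then $\dist(u,\ZZ)$ is attained, and for every $z\in\ZZ$ that attains it we have
\begin{align}
\la(z)^{-1}&\le C\,\TT\,\big(1+|\log\TT|^{1/2}\big),\label{eq:main1}\\
\dist(u,\ZZ)&\le C\,\TT,\label{eq:main2}\\
\big|E(u)-\tfrac{4\pi}3\big|&\le C\,\TT^2\big(1+|\log\TT|\big).\label{eq:main3}
\end{align}
\end{theorem}

Our argument also gives the $H^{-1}$ estimates of \cite{MRS}.

\begin{theorem}\label{thm:weak}
In the setting of Theorem \ref{thm:main}, put $\Ss=\norm{\ed E(u)}_{H^{-1}}$. Then
\[
\la(z)^{-1}\le C\Ss^{1/2},\qquad \dist(u,\ZZ)\le C\Ss\big(1+|\log\Ss|^{1/2}\big),\qquad \big|E(u)-\tfrac{4\pi}3\big|\le C\Ss .
\]
\end{theorem}

The proof in \cite{MRS} verifies the hypotheses of an abstract theorem on Hilbert spaces. This takes four main steps:
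\begin{itemize}
\item[(a)] an asymptotic expansion of $\de_\la E$ on $\ZZ$;
\item[(b)] a bound on the mixed second variation $\ed^2E(z)[\de_\la z,\cdot\,]$;
\item[(c)] the sign of the leading coefficient in (a), obtained from the Bergman kernel and the Riemann--Roch theorem;
\item[(d)] a spectral gap orthogonal to $\ZZ$, obtained from a classification of Jacobi fields in \cite{CM} and a neck analysis in Hardy and Lorentz spaces.
\end{itemize}
The method has since been carried over to harmonic maps by Rupflin \cite{Rup} and to $\alpha$-harmonic maps by Sharp \cite{Sharp}; see also \cite{JXZ,Woo} for other energies. Rupflin, Waldron and Woodward \cite{RWW} recently gave a short proof of an energy inequality for the harmonic map energy, for maps on $\R^2$ that are constant outside a ball, by transferring the problem to the sphere. Their result does not concern the bubble scale or the distance to $\ZZ$. We know of no other proof of Theorem \ref{thm:main}.

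We keep the outer scheme of \cite{MRS}: write $u=z+w$ with $z$ a nearest point, bound $w$ by inverting the second variation, and bound $\la$ by testing $\ed E(u)$ with one well-chosen map. Steps (a)--(d) are replaced as follows.

As test map we use a localised dilation of the \emph{domain} in place of $\de_\la z$. The volume term does not see such a variation, and the Dirichlet energy sees it only on the fixed annulus where the dilation is cut off. There $z$ is, to leading order, $\la^{-1}$ times a harmonic function. The resulting Pohozaev identity replaces (a), its linearisation replaces (b), and the leading coefficient is a residue. For (c), one use of Stokes' theorem shows that this residue is a negative multiple of $\int|\db f|^2$, where $f$ is a harmonic function with a single simple pole. On a surface of positive genus such an $f$ cannot be meromorphic. For (d), we never prove strong convergence of the gradients of the rescaled maps, so no neck analysis is needed. Weak convergence suffices because the lower order term of the second variation is compact on $\Sp^2$.

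Several of these ideas are classical. Wente \cite{We75} used the Hopf differential to rule out solutions of \eqref{eq:H} on the disc. Evaluating a Pohozaev identity on a Green's function is a familiar way to find blow-up rates, see for example \cite{Han}, and \cite{Gau} for a recent obstruction to bubbling of this kind. Our use of Stokes' theorem is a special case of the computation by which \cite{MRS}, following Schiffer \cite{Sch}, identify the Bergman kernel. Blow-up arguments for invertibility are standard, and one for adapted bubbles in a weighted norm appears in \cite{Rup}. The non-degeneracy of $\om$ is proved in \cite{Iso,Mus,CM}, and the splitting of Jacobi fields into tangential and normal parts is used in \cite{GLZ}. We include a short proof of it. Apart from textbook facts, the only result we quote is Wente's inequality \eqref{eq:Wente}, which is needed already to define $E$.

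The paper is organised as follows. In Section \ref{sec:main} we define $\ZZ$, state four lemmas and deduce both theorems from them. The lemmas are proved in Section \ref{sec:analysis}, except for the sign of the residue, which is the subject of Section \ref{sec:sign}.

\section{Proof of the main results}\label{sec:main}

\subsection{The set of adapted bubbles}\label{sec:def}

We recall the construction of \cite[Section 3.1]{MRS}. Let $\iota$ be half the injectivity radius of $\Si$. A \emph{chart} at $a\in\Si$ is an orientation preserving isometry $F_a$ from $B_\iota(a)$ onto a disc $\DD_\rho=\{|x|<\rho\}$. The disc carries the Euclidean metric if $K_g=0$ and the metric $4(1-|x|^2)^{-2}|\ed x|^2$ if $K_g=-1$. On a torus we use only the charts given by translations of a fixed universal cover. In both cases the charts form a compact manifold. We identify $B_\iota(a)$ with $\DD_\rho$ and write $\zeta=x_1+ix_2$.

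Let $G$ be the Green's function, $-\Delta_pG(p,q)=2\pi\delta_q-2\pi/\mathrm{Vol}(\Si)$. It is smooth off the diagonal, and in a chart it equals $-\log|x-y|+J_a(x,y)$ with $J_a$ smooth. The map
\[
h(p)=2\big(\na_yG(p,F_a^{-1}(y))\big|_{y=0},\,0\big)\in\R^3
\]
is harmonic on $\Si\setminus\{a\}$. On $\DD_\rho$ we have
\begin{equation}\label{eq:h}
h=2\Big(\frac{x}{|x|^2},0\Big)+j,\qquad\text{where } j=2\big(\na_yJ_a(x,0),0\big)\text{ is smooth and harmonic.}
\end{equation}
Fix $0<r\le\rho/2$ and $\phi\in C_c^\infty(\DD_{2r},[0,1])$ with $\phi=1$ on $\DD_r$, and let $e_3=(0,0,1)$. The adapted bubble $z_{\la,a}$ is obtained by subtracting the mean value from
\begin{equation}\label{eq:z}
b+\la^{-1}k,\qquad\text{where}\quad b=\phi\,(\om_\la+e_3),\quad k=\phi j+(1-\phi)h .
\end{equation}
This is the formula of \cite{MRS} with the terms regrouped. Note that $k$ does not depend on $\la$, is harmonic on $\DD_r$, and is a smooth function of the point and the chart. Finally,
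\[
\ZZ=\{Rz_{\la,a}:\ R\in SO(3),\ \la>0,\ a\in\Si\}.
\]
All charts at $a$ are allowed here. (For radial $\phi$, a change of chart only rotates $z_{\la,a}$ in the target.) By $T_z\ZZ$ we mean the span of the derivatives of $z=Rz_{\la,a}$ with respect to $R$, $\la$ and the chart.

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:weak}}

Constants $C$ and error terms $O(\cdot)$ depend only on $(\Si,g)$ and $\phi$. For smooth maps put
\[
\Om(u,v,w)=\int_\Si u\cdot(v_{x_1}\wedge w_{x_2}+w_{x_1}\wedge v_{x_2})\,\ed x .
\]
By Stokes' theorem $\Om$ is symmetric in all three arguments, and so it is unchanged when constants are added to them. Wente's inequality (\cite{We69}; see \cite{Ge} for closed surfaces) states that
\begin{equation}\label{eq:Wente}
|\Om(u,v,w)|\le C\norm u\norm v\norm w ,
\end{equation}
so $\Om$ extends continuously to $H^1$. We have $E(u)=\frac12\norm u^2-\frac13\Om(u,u,u)$, and therefore
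\begin{gather}
\ed E(u)[v]=\ip uv-\Om(u,u,v),\qquad \ed^2E(u)[w,v]=\ip wv-2\Om(u,w,v),\nonumber\\
\ed E(z+w)[v]=\ed E(z)[v]+\ed^2E(z)[w,v]-\Om(w,w,v).\label{eq:taylor}
\end{gather}
These expressions ignore additive constants, so we use them also for maps whose mean is not zero. Subtracting the mean does not increase the $L^2$ norm, so $|\ed E(u)[v]|\le\norm{\ed E(u)}_{L^2}\norm v_{L^2}$ for all $v\in H^1$.

The first two lemmas are elementary consequences of \eqref{eq:z}. We write $\la=\la(z)$.

\begin{lemma}\label{lem:nearest}
For every $\la_0$ there is $\la_*>1$ such that, if $\dist(u,\ZZ_{\la_*})<1$, then $\dist(u,\ZZ)$ is attained and every nearest point lies in $\ZZ_{\la_0}$.
\end{lemma}

\begin{lemma}\label{lem:basic}
For $z\in\ZZ_3$ and $\norm w\le1$ we have
\begin{gather}
\norm{\ed E(z)}_{L^2}\le C\la^{-1},\qquad\norm{\ed E(z)}_{H^{-1}}\le C\la^{-2}(\log\la)^{1/2},\label{eq:dEz}\\
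\big|E(z+w)-\tfrac{4\pi}3\big|\le C\big(\la^{-2}+\norm w^2\big).\label{eq:Ez}
\end{gather}
\end{lemma}

The next lemma controls the directions orthogonal to $\ZZ$.

\begin{lemma}\label{lem:nondeg}
There is $\la_0$ such that for all $z\in\ZZ_{\la_0}$ and all $w\in\dot H^1$ orthogonal to $T_z\ZZ$,
\[
\norm w\le C\norm{\ed^2E(z)[w,\cdot\,]}_{H^{-1}} .
\]
\end{lemma}

The last lemma controls the scale. In the chart of $z$ let $Xv=\phi\,x\cdot\na v$, extended by zero to $\Si$.

\begin{lemma}\label{lem:poho}
There is $\la_0$ such that for all $z\in\ZZ_{\la_0}$ we have $\norm{Xz}\le C$, $\norm{Xz}_{L^2}\le C\la^{-1}(\log\la)^{1/2}$ and
\[
\la^{-2}\le C\,\big|\ed E(z+w)[Xz]\big|+C\norm w^2\qquad\text{for all }w\in\dot H^1 .
\]
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:weak}]
Let $\la_0\ge3$ be large, let $\eps\le1$ be small, and take $\la_*$ from Lemma \ref{lem:nearest}. Let $z\in\ZZ_{\la_0}$ be a nearest point to $u$, and put $w=u-z$ and $\ell=(\log\la)^{1/2}\ge1$. Then $\norm w<\eps$, and $w$ is orthogonal to $T_z\ZZ$.

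Lemma \ref{lem:nondeg}, together with \eqref{eq:Wente}, \eqref{eq:taylor} and \eqref{eq:dEz}, gives $\norm w\le C(\Ss+\la^{-2}\ell+\norm w^2)$. For small $\eps$ it follows that
\begin{equation}\label{eq:A}
\norm w\le C\Ss+C\la^{-2}\ell .
\end{equation}
We insert this into Lemma \ref{lem:poho}. For large $\la_0$ the term $C\la^{-4}\ell^2$ can be absorbed, which leaves
\begin{equation}\label{eq:B}
\la^{-2}\le C\,\big|\ed E(u)[Xz]\big|+C\Ss^2 .
\end{equation}
In particular $\Ss>0$, and hence $\TT>0$.

For Theorem \ref{thm:main} we may assume that $\TT<\infty$. Since $\Ss\le C\TT$, \eqref{eq:B} gives $\la^{-2}\le C\TT\la^{-1}\ell+C\TT^2$, and so
\[
\la^{-1}\le C\TT\ell .
\]
Either $\la^{-1}\le\TT$ or $\ell\le|\log\TT|^{1/2}$, and \eqref{eq:main1} holds in both cases. Next, $\la^{-2}\ell\le C\TT\la^{-1}\ell^2\le C\TT$, so \eqref{eq:A} gives \eqref{eq:main2}. Now \eqref{eq:main3} follows from \eqref{eq:Ez}.

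For Theorem \ref{thm:weak}, note that $\Ss\le C$ because $\norm u\le C$. Thus \eqref{eq:B} gives $\la^{-2}\le C\Ss$. Either $\la^{-2}\ell\le\la^{-1}\le\Ss$ or $\ell\le|\log\Ss|^{1/2}$, and in both cases \eqref{eq:A} gives the bound on the distance. Finally, \eqref{eq:Ez} and \eqref{eq:A} yield $|E(u)-\frac{4\pi}3|\le C(\la^{-2}+\Ss^2)\le C\Ss$.
\end{proof}

\section{Analysis of the $H$-energy near $\ZZ$}\label{sec:analysis}

\subsection{Basic estimates for the adapted bubbles}

By rotational invariance we may take $R=I$ in all estimates. We also drop the mean value and write $z=b+\la^{-1}k$. Let $\la\ge3$. From
\[
\om_\la+e_3=\frac{2(\la x,1)}{1+\la^2|x|^2},\qquad |x\cdot\na\om_\la|\le|\om_\la+e_3|=\frac{2}{(1+\la^2|x|^2)^{1/2}}
\]
and \eqref{eq:h} we read off that
\begin{gather}
\norm{\om_\la+e_3}_{L^2(\DD_\rho)}+\norm{x\cdot\na\om_\la}_{L^2(\DD_\rho)}\le C\la^{-1}(\log\la)^{1/2},\label{eq:L2}\\
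b,\ \la\de_\la b=O(\la^{-1})\quad\text{and}\quad z=\la^{-1}h+O(\la^{-2})\qquad\text{in }C^2(\Si\setminus\DD_r).\label{eq:outer}
\end{gather}
We also recall that $\int_{\R^2}|\na\om_\la|^2=8\pi$ and $\int_{\R^2\setminus\DD_r}|\na\om_\la|^2=O(\la^{-2})$.

\begin{proof}[Proof of Lemma \ref{lem:nearest}]
We have $\norm b\le C$ for all $\la>0$. Outside $\DD_{2r}$ the map $k$ equals $h$, which is not constant there by unique continuation. Since the set of charts is compact, $\norm k$ is bounded away from zero, and so $\norm z\to\infty$ uniformly as $\la\to0$. Consequently every bounded sequence $z_n\in\ZZ$ has a subsequence which either converges to an element of $\ZZ$ or satisfies $\la(z_n)\to\infty$. In the second case $z_n\to0$ in $L^2$ and $\norm{z_n}^2\to8\pi$. Hence $z_n\rightharpoonup0$ in $\dot H^1$ and
\begin{equation}\label{eq:far}
\lim_{n\to\infty}\norm{z_n-v}^2=8\pi+\norm v^2>4\qquad\text{for every }v\in\dot H^1 .
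\end{equation}
If $\dist(u,\ZZ)<1$, this cannot happen for a minimising sequence, so the distance is attained. If the last claim failed for all $\la_*$, there would be $z_n,z_n'\in\ZZ$ with $\la(z_n)\to\infty$, $\la(z_n')<\la_0$ and $\norm{z_n-z_n'}<2$. A subsequence of $z_n'$ would converge to some $v$, contradicting \eqref{eq:far}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
Expanding $\Om(z,z,v)$ gives
\[
\ed E(z)[v]=\int_\Si v\cdot(-\Delta z-2b_{x_1}\wedge b_{x_2})\,\ed x-2\la^{-1}\Om(b,k,v)-\la^{-2}\Om(k,k,v).
\]
The bracket in the integral vanishes on $\DD_r$, where $k$ is harmonic and $b$ solves \eqref{eq:H}. Elsewhere it is $O(\la^{-2})$ by \eqref{eq:outer}. Therefore
\[
\ed E(z)[v]=-2\la^{-1}\Om(b,k,v)+O(\la^{-2})\norm v_{L^2}.
\]
Leaving either $v$ or $b$ undifferentiated, we can bound $|\Om(b,k,v)|$ both by $C\norm v_{L^2}\norm b$ and by $C\norm b_{L^2}\norm v$. With \eqref{eq:L2} this proves \eqref{eq:dEz}.

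By \eqref{eq:Wente} and \eqref{eq:dEz}, for $w$ in a bounded set,
\[
|E(z+w)-E(z)|\le C\la^{-1}\norm w+C\norm w^2\le C(\la^{-2}+\norm w^2).
\]
The choice $w=-\la^{-1}k$ shows that $E(z)=E(b)+O(\la^{-2})$. The maps $b$ and $\om_\la+e_3$ are bounded, agree on $\DD_r$, and have Dirichlet energy $O(\la^{-2})$ outside $\DD_r$. The $H$-energy of $\om_\la+e_3$ on $\R^2$ is $4\pi-\frac23\cdot4\pi=\frac{4\pi}3$. So $E(b)=\frac{4\pi}3+O(\la^{-2})$, and \eqref{eq:Ez} follows.
\end{proof}

\subsection{Non-degeneracy of the second variation}

We use $\om$ to identify $\R^2\cup\{\infty\}$ with the unit sphere $\Sp^2$, so that $\om$ itself becomes the identity. As $\ip\cdot\cdot$ and $\Om$ are conformally invariant, we keep these symbols for maps on $\Sp^2$. The holomorphic vector fields on $\Sp^2$ form a real vector space of dimension six. It is spanned by the generators of rotations, dilations and translations,
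\begin{equation}\label{eq:fields}
A\om\quad(A\in so(3)),\qquad x\cdot\na\om,\qquad c\cdot\na\om\quad(c\in\R^2).
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $W\in H^1(\Sp^2,\R^3)$ satisfy $\ip W\Psi=2\Om(\om,W,\Psi)$ for all $\Psi\in H^1(\Sp^2,\R^3)$. Then $W$ is the sum of a constant and a holomorphic vector field.
\end{lemma}

\begin{proof}
First let $W=\xi+\eta\,\om$ be any smooth map, with $\xi$ tangential and $\eta$ scalar. In a local orthonormal frame with $t_1\wedge t_2=\om$, its derivatives are
\[
W_i=M_{i1}t_1+M_{i2}t_2+p_i\,\om,\qquad M_{ij}=\na_i\xi_j+\eta\,\delta_{ij},\qquad p=\na\eta-\xi .
\]
We have $|M|^2-2\det M=|D\xi|^2$, where $D\xi=(\na_1\xi_1-\na_2\xi_2,\ \na_1\xi_2+\na_2\xi_1)$ is the Cauchy--Riemann operator. Thus
\begin{align*}
\norm W^2-\Om(\om,W,W)&=\int_{\Sp^2}|M|^2+|p|^2-2\det M=\int_{\Sp^2}|D\xi|^2+|\na\eta-\xi|^2,\\
\Om(W,\om,W)&=\int_{\Sp^2}W\cdot(t_1\wedge W_2+W_1\wedge t_2)=\int_{\Sp^2}\eta(\Div\xi+2\eta)-\xi\cdot p\\
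&=\int_{\Sp^2}2\eta^2-2\xi\cdot\na\eta+|\xi|^2 .
\end{align*}
Subtracting, we obtain
\[
\norm W^2-2\Om(\om,W,W)=\int_{\Sp^2}|D\xi|^2+|\na\eta|^2-2\eta^2 ,
\]
and by density this holds on all of $H^1$. Now let $W$ be as in the lemma. Polarising the identity and testing with $\xi$ and with normal fields gives $D\xi=0$ and $\Delta\eta+2\eta=0$. So $\eta=c\cdot\om$ for some $c\in\R^3$. The map $W-c$ satisfies the same hypothesis and is tangential, so it is a holomorphic vector field.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nondeg}]
For $v\in H^1(\Si,\R^3)$ let $\hat v(x)=(\phi v)(x/\la)$, regarded as a map on $\Sp^2$. Then $\norm{\hat v}\le C\norm v_{H^1}$. We first make two observations.

On $\DD_r$ we have $\phi=1$ and $z=\om_\la+e_3+O(\la^{-1})$. Outside $\DD_r$ both $z$ and $\om_\la+e_3$ are $O(\la^{-1})$. Leaving these two maps undifferentiated in $\Om$, we get
\begin{equation}\label{eq:transfer}
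\Om(z,w,v)=\Om(\om,\hat w,\hat v)+O(\la^{-1})\norm w_{H^1}\norm v_{H^1}.
\end{equation}

Secondly, for each field $Y$ in \eqref{eq:fields} there is $\dot z\in T_z\ZZ$ with
\[
\na\dot z=\na\big(Y(\la\,\cdot)\big)+O(\la^{-1})\ \text{ on }\DD_r,\qquad \na\dot z=O(\la^{-1})\ \text{ on }\Si\setminus\DD_r .
\]
For rotations and dilations take $Az$ and $\la\de_\la z$, and use \eqref{eq:z} and \eqref{eq:outer}. For translations, view $c$ as a complex number and compose the chart with the isometries $\zeta\mapsto(\zeta+tc)/(1-K_gt\bar c\zeta)$. Then $\la^{-1}$ times the $t$-derivative of $z$ at $t=0$ is
\[
\dot z=\la^{-1}(c+K_g\bar c\zeta^2)\cdot\na b+\la^{-2}\de_tk ,
\]
where the bracket is read as a vector in $\R^2$. This has the required form because $|x||\na\om_\la|+|x|^2|\na^2\om_\la|\le C$. Since also $\na(Y(\la\,\cdot))=O(\la^{-1})$ outside $\DD_r$, we conclude that
\begin{equation}\label{eq:orth}
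\ip Y{\hat w}=\ip{\dot z}w+O(\la^{-1})\norm w_{H^1}.
\end{equation}

Now suppose that the lemma is false. Then there are $z_n=z_{\la_n,a_n}$ with $\la_n\to\infty$, and $w_n\in\dot H^1$ orthogonal to $T_{z_n}\ZZ$ with $\norm{w_n}=1$, such that
\begin{equation}\label{eq:almost}
\ip{w_n}v-2\Om(z_n,w_n,v)=o(1)\norm v\qquad\text{uniformly in }v .
\end{equation}
Let $W_n$ be $\hat w_n$ minus its mean over $\Sp^2$. By the Poincar\'e inequality and Rellich's theorem, a subsequence converges weakly in $H^1(\Sp^2)$ and strongly in $L^2(\Sp^2)$ to some $W$ with mean zero.

Given $\Psi\in C_c^\infty(\R^2,\R^3)$, take $v=\Psi(\la_n\,\cdot)$ in \eqref{eq:almost}. For large $n$ this map is supported in $\DD_r$, so $\hat v=\Psi$ and $\ip{w_n}v=\ip{W_n}\Psi$. Using \eqref{eq:transfer} we find in the limit that $\ip W\Psi=2\Om(\om,W,\Psi)$. Points have zero capacity, so such $\Psi$ are dense in $H^1(\Sp^2,\R^3)$ and Lemma \ref{lem:kernel} applies. By \eqref{eq:orth}, $W$ is also orthogonal to all the fields \eqref{eq:fields}. Hence $W=0$.

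Finally take $v=w_n$ in \eqref{eq:almost}. By \eqref{eq:transfer} and the symmetry of $\Om$,
\[
1=2\Om(W_n,\om,W_n)+o(1)\le C\norm{W_n}_{L^2(\Sp^2)}\norm{W_n}+o(1)\to0 ,
\]
which is a contradiction.
\end{proof}

\subsection{The Pohozaev identity}

Write $\de=\frac12(\de_{x_1}-i\de_{x_2})$ and $\db=\frac12(\de_{x_1}+i\de_{x_2})$, and extend the dot product complex bilinearly. For smooth $v$, the map $Xv=2\re(\phi\,\zeta\,\de v)$ is pointwise orthogonal to $v_{x_1}\wedge v_{x_2}$. Hence
\[
\ed E(v)[Xv]=-\int\Delta v\cdot Xv\,\ed x=-4\re\int\phi\,\zeta\,\db(\de v\cdot\de v)\,\ed x .
\]
Integrating by parts, we arrive at the Pohozaev identity
\begin{equation}\label{eq:poho}
\ed E(v)[Xv]=P(v,v),\qquad\text{where}\quad P(v,w)=4\re\int_{\DD_{2r}\setminus\DD_r}\zeta\,\db\phi\ \de v\cdot\de w\,\ed x .
\end{equation}
The genus enters only through the following fact, which we prove in Section \ref{sec:sign}.

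\begin{lemma}\label{lem:sign}
There is $c_0>0$ such that $P(h,h)\le-c_0$ for every chart.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:poho}]
We have $Xz=\phi^2\,x\cdot\na\om_\la+O(\la^{-1})$ in $C^1$, and $x\cdot\na\om$ has finite Dirichlet energy. The two bounds on $Xz$ thus follow from scaling and from \eqref{eq:L2}.

By \eqref{eq:poho} and \eqref{eq:outer},
\[
\ed E(z)[Xz]=\la^{-2}P(h,h)+O(\la^{-3}).
\]
For smooth $w$, differentiating \eqref{eq:poho} at $v=z$ in the direction $w$ gives
\[
\ed^2E(z)[w,Xz]=2P(z,w)-\ed E(z)[Xw].
\]
Both terms on the right are $O(\la^{-1})\norm w$: the first by \eqref{eq:outer}, and the second by \eqref{eq:dEz}, as $\norm{Xw}_{L^2}\le C\norm w$. By density the resulting bound on the left hand side holds for all $w\in\dot H^1$. Now \eqref{eq:taylor}, \eqref{eq:Wente} and Lemma \ref{lem:sign} give
\[
c_0\la^{-2}\le\big|\ed E(z+w)[Xz]\big|+C\big(\la^{-3}+\la^{-1}\norm w+\norm w^2\big).
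\]
For large $\la$ the claim follows by Young's inequality.
\end{proof}

\section{The sign of the principal term}\label{sec:sign}

\begin{proof}[Proof of Lemma \ref{lem:sign}]
Let $f=\frac12(h^1-ih^2)$. This function is harmonic on $\Si\setminus\{a\}$, and by \eqref{eq:h} the difference $f-1/\zeta$ is harmonic on $\DD_\rho$. So the $(1,0)$-part $\alpha$ of $\ed\bar f$ is a holomorphic one-form on all of $\Si$. In the chart, $\alpha=\psi\,\ed\zeta$ with $\psi=\de\bar f$, and
\[
\zeta\,\de h\cdot\de h=4\zeta\,\de f\,\de\bar f=-\frac{4\psi(0)}{\zeta}+\text{a holomorphic function}.
\]
Since $\int\zeta^{-1}\db\phi\,\ed x=-\pi\phi(0)=-\pi$, it follows that $P(h,h)=16\pi\re\psi(0)$.

On $\Si\setminus\{a\}$ we have $\ed(f\alpha)=\bar\alpha\wedge\alpha$. Stokes' theorem therefore gives
\[
\int_\Si\bar\alpha\wedge\alpha=-\lim_{s\to0}\oint_{|\zeta|=s}f\psi\,\ed\zeta=-2\pi i\,\psi(0),
\]
and hence
\[
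P(h,h)=-8\int_\Si i\,\alpha\wedge\bar\alpha\le0 .
\]
If equality held, then $\alpha=0$, and $f$ would be meromorphic with exactly one simple pole. It would then be a biholomorphism from $\Si$ to the Riemann sphere, which is impossible in positive genus. So $P(h,h)<0$. As $P(h,h)$ depends continuously on the chart and the set of charts is compact, the lemma follows.
\end{proof}

\begin{remark}
In the notation of \cite{MRS} we have $2\re\psi(0)=\mathcal J(a)$. Thus $P(h,h)=8\pi\mathcal J(a)$, which agrees with the leading coefficient of $\la\,\de_\la E(z_{\la,a})$ found there.
\end{remark}

\end{document}
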